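\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Non-periodic sign patterns of theta quotients]
{Non-periodic sign patterns of theta quotients and a criterion for periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

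\begin{abstract}
Let $f=\sum a(n)q^n$ be a weakly holomorphic modular form of weight $k\in\frac12\Z$ for a congruence subgroup, with real coefficients. Banerjee, Bringmann, Heim and Kane asked when the signs of the $a(n)$ are eventually periodic, in case $f$ is a theta quotient. We first exhibit a theta quotient of weight $-\frac12$ for which they are not. The sign of its $n$-th coefficient is governed by the least prime $p\equiv\pm3\pmod 8$ modulo which $-2n$ is a square.

Then we give a necessary and sufficient condition for eventual periodicity in all weights $k\le\frac12$, and reduce the question to holomorphic forms in higher weight. The obstruction to periodicity comes from the vanishing of Sali\'e sums, and it occurs in every weight $k\in\frac12+\Z$. For $k\le\frac12$ we show that each sign nevertheless has a natural density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
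Throughout, $\HH$ is the upper half plane, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. By a \emph{form} of weight $k\in\frac12\Z$ we mean a function $f=g\,\eta^{2k}$ with $f(\tau+1)=f(\tau)$, where $\eta$ is the Dedekind eta function and $g$ is a modular function for some $\Gamma(N)$ without poles on $\HH$. We write $f=\sum_n a(n)q^n$ and call $f$ \emph{real} if all $a(n)$ are real. Any quotient of products of eta functions and Jacobi theta functions at division points becomes a form after multiplication by a power of $q$ and a substitution $q\mapsto q^m$. We say that a real form has \emph{periodic signs} if the sequence $\sgn a(n)\in\{-1,0,1\}$ is eventually periodic.

Many theta quotients are known to have periodic signs. In \cite[\S6, Question~(3)]{BBHK} Banerjee, Bringmann, Heim and Kane ask for the conditions under which this happens. In this paper we answer their question in all weights $k\le\frac12$. One might expect negative weight to suffice, because the coefficients are then determined by the poles. We will see that this is false.

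\subsection{Polar sums}\label{polar}
Let $f$ be a form of weight $k$. For $x\in\Q/\Z$ there are unique numbers $\lambda_\rho(x)$, almost all zero, with
\begin{equation}\label{deflambda}
f(x+iy)=y^{-k}\Big(\sum_{\rho>0}\lambda_\rho(x)e^{2\pi\rho/y}+O(1)\Big),\qquad y\to0^+.
\end{equation}
For each $\epsilon>0$ only finitely many pairs $(\rho,x)$ with $\rho>\epsilon$ have $\lambda_\rho(x)\ne0$ (see \S\ref{expansion}). The \emph{polar sums} of $f$ are
$$A_\rho(n):=\sum_{x\in\Q/\Z}\lambda_\rho(x)e(-nx),\qquad\rho>0.$$
They are periodic in $n$, and we view them as locally constant functions on $\Zh=\prod_p\Z_p$. Residue classes are likewise viewed as open and closed subsets of $\Zh$. We put
$$\ZZ:=\big\{n\in\Zh\bigm|A_\rho(n)=0\text{ for all }\rho>0\big\}.$$
For a finite union $U$ of residue classes we write $f_U:=\sum_{n\in U}a(n)q^n$.

\subsection{Results for a theta quotient of weight $-\frac12$}
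Let
\begin{equation}\label{defF}
F:=\prod_{m\ge1}\frac{(1+q^m)(1-\sqrt2\,q^m+q^{2m})}{(1-q^m)(1+\sqrt2\,q^m+q^{2m})}=\sum_{n\ge0}a_F(n)q^n.
\end{equation}

\begin{Theorem}\label{example}
\begin{enumerate}
\item Fix a prime $p\equiv\pm3\pmod8$. Let $n\to\infty$ through the integers for which $p$ is the least prime $\equiv\pm3\pmod 8$ modulo which $2x^2+n\equiv0$ is solvable. Then
$$a_F(n)\sim\frac{2+\sqrt2}{8n}\,e^{\pi\sqrt{2n}/p}\sum_{\substack{x\bmod p\\2x^2+n\equiv0}}\cos\frac{2\pi x}{p}.$$
\item For every $Q\ge1$ there is a residue class modulo $Q$ on which $a_F(n)$ takes both signs infinitely often. In particular $F$ does not have periodic signs.
\end{enumerate}
\end{Theorem}

\subsection{Results on periodicity}
In Definition \ref{defP} we attach to the principal parts of $f$ an integer $M$ divisible by $8$, and subsets
$$P_\delta(r)\subset(\Z/M)^\times,\qquad r\in\Z/M,\quad\delta\text{ a squarefree positive divisor of }M.$$
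Roughly speaking, $P_\delta(r)$ records the denominators of the cusps at which a polar term with exponent in $\delta\,\Q^{\times2}$ affects the residue class $r$. For an arbitrary function $\chi:(\Z/M)^\times\to\{\pm1\}$ let $G_\delta(\chi)$ be the subgroup generated by the $u$ with $\chi(u)=\leg{\delta}{u}$. An \emph{obstruction} for $f$ is a pair $(r,\chi)$ such that
$$P_\delta(r)\ne\emptyset\ \text{ for some }\delta,\qquad P_\delta(r)\cap G_\delta(\chi)=\emptyset\ \text{ for all }\delta.$$

\begin{Theorem}\label{main}
Let $f$ be a real form of weight $k$.
\begin{enumerate}
\item $f$ has periodic signs if and only if $\ZZ$ is open and $f_\ZZ$ has periodic signs. If $\ZZ$ is open, then $f_\ZZ$ is holomorphic at all cusps. The condition on $f_\ZZ$ is automatic for $k\le0$, and it means $f_\ZZ=0$ for $k=\frac12$.
\item $\ZZ$ fails to be open if and only if $k\notin\Z$ and $f$ has an obstruction.
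\item In every weight $k\in\frac12+\Z$ there is a real form for which $\ZZ$ is not open.
\end{enumerate}
\end{Theorem}

Thus a real form of weight $k\le0$ has periodic signs unless $k\notin\Z$ and it has an obstruction. The pattern is explicit: outside $\ZZ$ it is given by the sign of $A_\rho(n)$ for the largest $\rho$ with $A_\rho(n)\ne0$. For $k\ge1$ the theorem only reduces the question to the holomorphic form $f_\ZZ$, and we do not treat holomorphic forms of these weights.

\subsection{Results on densities}
Non-periodic signs can still be approximated by periodic ones.

\begin{Theorem}\label{density}
Let $f$ be a real form of weight $k\le\frac12$.
\begin{enumerate}
\item For every $\epsilon>0$ there is a periodic sequence which agrees with $\sgn a(n)$ outside a set of upper density less than $\epsilon$. In particular the sets on which $a(n)$ is positive, negative and zero have natural densities.
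\item If $\ZZ$ is not open, then no periodic sequence agrees with $\sgn a(n)$ outside a set of density zero.
\end{enumerate}
\end{Theorem}

Sign patterns of infinite products have a long history. Richmond and Szekeres \cite{RS} found periodic signs for the Rogers--Ramanujan continued fraction and related products by the circle method, and Andrews \cite{An} determined the signs for this continued fraction for all $n$. Progressions of vanishing coefficients were studied by Andrews and Bressoud \cite{AB} and by Alladi and Gordon \cite{AG}. Chern \cite{Ch} gave asymptotic formulas for a large class of products, and \cite{BBHK} determines the sign patterns of several families of theta quotients. The general case is harder because arbitrarily many leading terms of the asymptotic expansion can cancel.

Our asymptotic formula is the classical one (compare Zuckerman \cite{Zu}). We control the cancellation by a factorization of the polar sums, modelled on that of Lehmer \cite{Le} for the partition function. The action of squares of units on residue classes, which we use in \S\ref{level}, is familiar from the theory of partition congruences (see e.g.\ \cite{Ra}).

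\section{Background material}

\subsection{Modular forms and theta functions}\label{forms}
For $\gamma=\left(\begin{smallmatrix}h&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$ with $c>0$ we have $\eta(\gamma w)=v(\gamma)(cw+d)^{1/2}\eta(w)$, where we use principal branches. If also $d>0$, then by \cite[Ch.~4, Thm.~2]{Kn}
\begin{equation}\label{multiplier}
v(\gamma)=\leg dc\omega(\gamma)\ \text{ for $c$ odd},\qquad v(\gamma)=\leg cd\omega(\gamma)\ \text{ for $c$ even},
\end{equation}
with a $24$-th root of unity $\omega(\gamma)$ depending only on $\gamma\bmod24$. We write
\begin{equation}\label{theta}
\begin{split}
\vartheta(z;\tau)&:=-i\sum_{m\in\Z}(-1)^me\big(\tfrac12(m+\tfrac12)^2\tau+(m+\tfrac12)z\big)\\
&=2q^{1/8}\sin(\pi z)\prod_{m\ge1}(1-q^m)\big(1-2\cos(2\pi z)q^m+q^{2m}\big).
\end{split}
\end{equation}
Its transformation law is
\begin{equation}\label{thetatrans}
\vartheta(z;\gamma w)=v(\gamma)^3(cw+d)^{1/2}e\big(\tfrac12cz^2(cw+d)\big)\,\vartheta\big(z(cw+d);w\big).
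\end{equation}
We will use the following standard facts.
\begin{enumerate}
\item For $(\alpha,\beta)\in\Q^2\setminus\Z^2$ the Siegel function $q^{\alpha^2/2}\vartheta(\alpha\tau+\beta;\tau)/\eta(\tau)$ is a modular function for a congruence subgroup, without zeros and poles on $\HH$ \cite{KL}. The same holds for $\eta(m\tau+x)/\eta(\tau)$ with $m\in\Z_{>0}$ and $x\in\Q$, which is a quotient of unary theta series \cite[\S2]{Sh}. In particular the forms of weight $k$ make up a vector space which is stable under $\tau\mapsto\tau+x$.
\item A form which is holomorphic at all cusps is constant if $k\le0$. If $k=\frac12$, it is a linear combination of unary theta series \cite{SS}, so its coefficients vanish outside a set of density zero.
\end{enumerate}

\subsection{Expansions at rational points}\label{expansion}
Let $f=g\eta^{2k}$ be a form, with $g$ invariant under $\Gamma(N)$ and $24\mid N$. For $\gamma$ as above we put
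$$f_\gamma(w):=(cw+d)^{-k}f(\gamma w)=v(\gamma)^{2k}g(\gamma w)\eta(w)^{2k}=\sum_{\mu\in\frac1N\Z}\alpha_\gamma(\mu)e(-\mu w).$$
Up to the root of unity $v(\gamma)^{2k}$ this depends only on $\gamma\bmod N$. Hence
$$\MM:=\{\mu>0\mid\alpha_\gamma(\mu)\ne0\text{ for some }\gamma\}$$
is finite. For $\Re(z)>0$ and $w=-\frac dc+\frac i{c^2z}$ we have $\gamma w=\frac hc+iz$, and so
\begin{equation}\label{exact}
f\Big(\frac hc+iz\Big)=z^{-k}\Big(\frac ic\Big)^k\sum_\mu\alpha_\gamma(\mu)\,e\Big(\frac{\mu d}c\Big)e^{2\pi\mu/(c^2z)}.
\end{equation}
This gives \eqref{deflambda}, with
\begin{equation}\label{lambda}
\lambda_{\mu/c^2}\Big(\frac hc\Big)=\Big(\frac ic\Big)^k\alpha_\gamma(\mu)\,e\Big(\frac{\mu d}c\Big).
\end{equation}
It also gives the finiteness statement of \S\ref{polar}.

\begin{Lemma}\label{sieve}
\begin{enumerate}
\item $f$ is holomorphic at all cusps if and only if all $A_\rho$ are zero.
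\item For a finite union $U$ of residue classes, $f_U$ is a form of weight $k$ with polar sums $1_UA_\rho$.
\item If $f$ is real, then the $A_\rho$ are real valued.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The function $A_\rho$ is the Fourier transform of $\lambda_\rho$, and every cusp is represented by a rational number.

(2) Write $1_U(n)=\sum_xc_xe(nx)$, a finite sum over $x\in\Q/\Z$. Then $f_U=\sum_xc_xf(\tau+x)$, and the polar sums of $f(\tau+x)$ are $e(nx)A_\rho(n)$.

(3) We have $f(-x+iy)=\overline{f(x+iy)}$, and thus $\lambda_\rho(-x)=\overline{\lambda_\rho(x)}$.
\end{proof}

\subsection{Kloosterman and Sali\'e sums}
Let $t\ge1$ be odd, and let $\sigma$ be a rational number whose numerator and denominator are prime to $t$. We read $\sigma$ modulo $t$ and denote inverses modulo $t$ by a bar. For $n\in\Zh$ put
$$T_t(\sigma,n):=\sum_{d\in(\Z/t)^\times}\leg dt^{2k}e\Big(\frac{\sigma d-n\bar d}t\Big).$$
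In particular $T_1=1$. Let $\varepsilon_t=1$ for $t\equiv1\pmod4$ and $\varepsilon_t=i$ for $t\equiv3\pmod4$. For $k\notin\Z$ we have Sali\'e's formula \cite[Lem.~12.4]{IK}
\begin{equation}\label{salie}
T_t(\sigma,n)=\varepsilon_t\sqrt t\leg\sigma t\sum_{\substack{x\bmod t\\x^2\equiv-\sigma n}}e\Big(\frac{2x}t\Big).
\end{equation}

\begin{Lemma}\label{sums}
\begin{enumerate}
\item If $k\in\Z$ and $t$ is prime, then $T_t(\sigma,n)\ne0$.
\item Let $k\notin\Z$. If $\leg{-\sigma n}p=-1$ for a prime $p\mid t$, then $T_t(\sigma,n)=0$. If there is no such prime and $t$ is squarefree, then $T_t(\sigma,n)\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The sum is congruent to $-1$ modulo $1-e(1/t)$.

(2) In the first case the sum in \eqref{salie} is empty. In the second case the Chinese remainder theorem writes it as a product over $p\mid t$ of factors $1$ or $2\cos(2\pi x_p/p)$, with $x_p\in\Z$. These are nonzero because $p$ is odd.
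\end{proof}

\section{Asymptotic formula}
We only need the leading term of the circle method, and we include the short proof.

\begin{Proposition}\label{circle}
Let $f$ be a form with a pole, and let $\rho$ be maximal with $A_\rho\ne0$. Then for $n\to\infty$
$$a(n)=\big(A_\rho(n)+o(1)\big)I_\rho(n),\qquad I_\rho(n):=\frac1{\sqrt2}\,\rho^{\frac14-\frac k2}\,n^{\frac k2-\frac34}\,e^{4\pi\sqrt{\rho n}}.$$
\end{Proposition}
\begin{proof}
Put $y=\sqrt{\rho/n}$, and assume $y<\frac12$. We have
\begin{equation}\label{cauchy}
a(n)=e^{2\pi\rho/y}\int_{\mathbb R/\Z}f(x+iy)e(-nx)\,dx.
\end{equation}
Let $J$ be the union of the intervals $|x-x_0|\le y^{7/5}$ around the finitely many $x_0\in\Q/\Z$ with $\lambda_\rho(x_0)\ne0$.

Write $x+iy=\gamma w$ with $\Im(w)\ge\frac12$. We can assume $c>0$, and we have $1\le|cw+d|\le y^{-1}$. Let $\mu\ge0$ be the order of the pole of $f_\gamma$. There are only finitely many functions $|f_\gamma|$, so
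$$|f(x+iy)|\ll y^{-|k|}e^{2\pi\mu\Im(w)}=y^{-|k|}\exp\Big(\frac{2\pi\mu}{c^2}\cdot\frac y{(x-h/c)^2+y^2}\Big).$$
Either $\mu/c^2=\rho$ and $h/c$ is one of the $x_0$, or $\mu/c^2$ is at most a fixed number smaller than $\rho$. Thus outside $J$ we get
$$|f(x+iy)|\ll y^{-|k|}\exp\big(2\pi\rho/y-\pi\rho y^{-1/5}\big).$$
This part of \eqref{cauchy} is $o(I_\rho(n))$.

Now let $x=x_0+\xi$ with $|\xi|\le y^{7/5}$, and put $z=y-i\xi$. Then
$$\frac1z=\frac1y+\frac{i\xi}{y^2}-\frac{\xi^2}{y^3}+O(y^{1/5}).$$
By \eqref{exact} and $\rho/y^2=n$ we get, uniformly in $\xi$,
$$f(x+iy)e(-nx)=(1+o(1))\,y^{-k}\lambda_\rho(x_0)e(-nx_0)\,e^{2\pi\rho/y}e^{-2\pi\rho\xi^2/y^3}.$$
The integral of the last factor is $(1+o(1))\sqrt{y^3/(2\rho)}$. Summing over the $x_0$ gives the claim.
\end{proof}

\begin{Corollary}\label{local}
Let $f$ be real, let $n_0\in\Zh\setminus\ZZ$, and let $\rho$ be maximal with $A_\rho(n_0)\ne0$. Then $a(n)\sim A_\rho(n_0)I_\rho(n)$ on some residue class containing $n_0$. Consequently $\sgn a(n)$ is eventually periodic on every open and closed subset of $\Zh$ disjoint from $\ZZ$.
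\end{Corollary}
\begin{proof}
Only finitely many $A_{\rho'}$ with $\rho'\ge\rho$ are nonzero. Choose a residue class $U\ni n_0$ on which they are all constant, and apply Proposition \ref{circle} to $f_U$, using Lemma \ref{sieve}. The second statement follows by compactness.
\end{proof}

\section{Factorization of the polar sums}

\subsection{The primes not dividing the level}
\begin{Notation}\label{notation}
We replace $N$ by a multiple, so that all $\mu\in\MM$ are units of $\Z[1/N]$. Let $S$ be the set of prime divisors of $N$, and put $\Z_S:=\prod_{p\in S}\Z_p$ and $\Q_S:=\prod_{p\in S}\Q_p$. Let $\psi$ be the character of $\Q_S/\Z_S$ with $\psi(x)=e(x)$ for $x\in\Z[1/N]$. From now on
\begin{enumerate}
\item $\sigma$ denotes a positive unit of $\Z[1/N]$,
\item $s$ denotes a positive integer with all its prime factors in $S$,
\item $t$ denotes a positive integer prime to $N$.
\end{enumerate}
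\end{Notation}

By \eqref{lambda} every $\rho$ with $A_\rho\ne0$ can be written uniquely as $\sigma/t^2$.

\begin{Proposition}\label{factor}
There are functions $\beta_{\mu,s}:(\Z/N)^4\to\C$, all with values in one finite set, with the following property. For $u\in\Z_S^\times$ and $r\in\Z_S$ put
\begin{equation}\label{defB}
B_\sigma(u,r):=\sum_{\substack{\mu\in\MM,\ s\\\mu/s^2=\sigma}}s^{-k}\sum_{\substack{h,d\bmod Ns\\hd\equiv1\ (s)}}\beta_{\mu,s}\Big(u,h,d,\frac{hd-1}s\Big)\,\psi\Big(\frac{\mu d-rh}{su}\Big).
\end{equation}
Then for all $\sigma$, $t$ and $n\in\Zh$
$$A_{\sigma/t^2}(n)=t^{-k}\,T_t(\sigma,n)\,B_\sigma(t,n).$$
\end{Proposition}
\begin{proof}
It is enough to treat $n\in\Z$. By \eqref{lambda} the sum $A_{\sigma/t^2}(n)$ has one contribution for each pair $(\mu,s)$ with $\mu/s^2=\sigma$. With $c=st$ this contribution is
\begin{equation}\label{contribution}
\frac1{N^2}\Big(\frac ic\Big)^k\sum_{\substack{1\le h,d\le Nc\\hd\equiv1\ (c)}}\alpha_\gamma(\mu)\,e\Big(\frac{\mu d-nh}c\Big),\qquad\gamma=\begin{pmatrix}h&\frac{hd-1}c\\c&d\end{pmatrix}.
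\end{equation}
Here each point of $\Q/\Z$ with denominator $c$ has been counted $N^2$ times.

For $c$ odd we have $\leg dc=\leg dt\leg ds$. For $c$ even, quadratic reciprocity gives
$$\leg cd=\leg dt\leg sd(-1)^{(d-1)(t-1)/4}.$$
As $8\mid N$, for fixed $s$ the symbols $\leg ds$ and $\leg sd$ depend only on $d\bmod N$. Also $\gamma\bmod N$ is determined by $s$ and the classes of $t$, $h$, $d$, $(hd-1)/s$ modulo $N$. Thus by \eqref{multiplier} we can write
$$\frac{i^k}{N^2}\,\alpha_\gamma(\mu)=\leg{ds}t^{2k}\beta_{\mu,s}\Big(t,h,d,\frac{hd-1}s\Big),$$
where we use that $\leg st$ depends only on $s$ and $t\bmod N$. We extend $\beta_{\mu,s}$ by zero to the arguments which do not occur. There are only finitely many $f_\gamma$, so the values lie in a finite set.

For $X\in\Z[1/N]$ we have $e(X/t)=\psi(X/t)\,e(X'/t)$, where $X'$ is an integer congruent to $X$ modulo $t$. By the Chinese remainder theorem the sum \eqref{contribution} is therefore $t^{-k}$ times the $(\mu,s)$-term of $B_\sigma(t,n)$, times
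$$\sum_{d\in(\Z/t)^\times}\leg{ds}t^{2k}e\Big(\frac{\bar s(\mu d-n\bar d)}t\Big).$$
The substitution $d\mapsto\bar sd$ turns this into $T_t(\sigma,n)$, which is the same for all the pairs $(\mu,s)$.
\end{proof}

\subsection{The primes dividing the level}\label{level}
The sums \eqref{defB} involve roots of unity of arbitrarily large order. Nevertheless their vanishing is controlled by a single modulus.

\begin{Proposition}\label{rigid}
There is a multiple $M$ of $N$, with the same prime divisors, such that for every $\sigma$ the condition $B_\sigma(u,r)=0$ depends only on $u$ and $r$ modulo $M$.
\end{Proposition}
\begin{proof}
Let $K\subset\C$ be the field generated by the values of the $\beta_{\mu,s}$ and by the $\sqrt p$ with $p\in S$. It is finitely generated, so it meets $\overline\Q$ in a number field. Let $K'$ be obtained from $K$ by adjoining the values of $\psi$. Then $\operatorname{Gal}(K'/K)$ is an open subgroup of $\Z_S^\times$. It contains $V:=1+N_1\Z_S$ for a positive power $N_1$ of $N$.

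Let $\nu\in V$. The corresponding automorphism sends $\psi(x)$ to $\psi(\nu x)$, and thus it sends $B_\sigma(u,r)$ to $B_\sigma(u/\nu,r)$. On the other hand the substitution $(h,d)\mapsto(\nu h,d/\nu)$ in \eqref{defB} does not change the arguments of $\beta_{\mu,s}$ modulo $N$. It gives
$$B_\sigma(u,r)=B_\sigma(\nu u,\nu^2r).$$
Hence the vanishing of $B_\sigma(u,r)$ depends only on the orbits $uV$ and $rV^2$.

It remains to deal with the components $r_p$ of $r$ which are close to $0$. Fix an integer $l$ with $l>\operatorname{ord}_p(N\mu)$ for all $p\in S$ and $\mu\in\MM$. We claim that each $(\mu,s)$-term of \eqref{defB} is independent of $r_p$ as long as $r_p\in p^l\Z_p$.

This is clear if $\operatorname{ord}_p(s)\le l$. Otherwise put $j:=\operatorname{ord}_p(s/\mu)-1$, so that $j>\operatorname{ord}_p(N)$. For $0\le x<p$ let $\nu\in\Z_S^\times$ have component $1+p^jx$ at $p$ and $1$ at the other primes. We substitute $(h,d)\mapsto(h/\nu,\nu d)$. This does not change the value of $\beta_{\mu,s}$. It does not change $\psi(rh/su)$ either, because $l+j\ge\operatorname{ord}_p(s)$. As $d$ is a unit at $p$, it multiplies $\psi(\mu d/su)$ by $\zeta^x$, where $\zeta$ is a primitive $p$-th root of unity depending on $d$. Averaging over $x$ shows that the term is zero. This proves the claim.

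Now take $M:=N^lN_1^2$. If $r\equiv r'\pmod M$, then for each $p\in S$ either $r_p$ and $r_p'$ both lie in $p^l\Z_p$, or $r_p'/r_p$ lies in $1+N_1^2\Z_p$ and is thus the square of an element of $1+N_1\Z_p$. The result follows.
\end{proof}

\begin{Definition}\label{defP}
For $r\in\Z/M$ and a squarefree positive divisor $\delta$ of $M$ let
$$P_\delta(r):=\big\{u\in(\Z/M)^\times\bigm|B_\sigma(u,r)\ne0\text{ for some }\sigma\in\delta\,\Q^{\times2}\big\}.$$
Let $\ZZ_0\subset\Zh$ be the union of the classes $r\bmod M$ for which all $P_\delta(r)$ are empty.
\end{Definition}

By Proposition \ref{factor} we have $\ZZ_0\subset\ZZ$.

\section{Sign patterns}
In this section $f$ is real, and we keep Notation \ref{notation}.

\subsection{Sign changes}
\begin{Proposition}\label{change}
Let $n\in\ZZ\setminus\ZZ_0$, and let $U$ be a residue class containing $n$. Then $U\not\subset\ZZ$. Furthermore $U$ contains a residue class on which the coefficients of $f$ are eventually positive, and one on which they are eventually negative. In particular $\ZZ$ is open if and only if $\ZZ=\ZZ_0$.
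\end{Proposition}
\begin{proof}
Choose $\sigma_0$ and $u$ with $B_{\sigma_0}(u,n)\ne0$. By Dirichlet's theorem there is a prime $p\equiv u\pmod M$ which does not divide the modulus of $U$. For $x\in\Z_p$ let $n(x)\in U$ be obtained from $n$ by replacing its $p$-component by $x$. We consider the functions $\phi_\rho(x):=A_\rho(n(x))$ on $\Z_p$.

If $p\nmid t$, then $\phi_{\sigma/t^2}$ is constant by Proposition \ref{factor}, and thus it is zero because $n\in\ZZ$. If $p\mid t$, then $T_t(\sigma,n(x))$ is a linear combination of nontrivial characters of $\Z_p$, while $B_\sigma(t,n(x))$ does not depend on $x$. So all $\phi_\rho$ have mean zero.

We have $\phi_{\sigma_0/p^2}\ne0$. Indeed $B_{\sigma_0}(p,n)\ne0$ by Proposition \ref{rigid}, and $T_p(\sigma_0,\cdot)$ is the Fourier transform of a nonzero function. Let $\rho$ be maximal with $\phi_\rho\ne0$. This function is real with mean zero, so it takes both signs. We conclude by applying Corollary \ref{local} at two points $n(x)$ where $\phi_\rho$ has opposite signs.
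\end{proof}

\subsection{The criterion}
\begin{proof}[Proof of Theorem \ref{main}(1)]
If $\ZZ$ is not open, then Proposition \ref{change} rules out every period. If $\ZZ$ is open, it is a finite union of residue classes, and by Corollary \ref{local} the signs are eventually periodic on its complement. Thus $f$ has periodic signs if and only if $f_\ZZ$ does.

By Lemma \ref{sieve} the form $f_\ZZ$ is holomorphic at all cusps. For $k\le0$ it is constant. For $k=\frac12$ its coefficients vanish outside a set of density zero, so it has periodic signs only if it is a polynomial in $q$. But a nonzero polynomial in $q$ is not a form of weight $\frac12$. For $\tau=iy$ and $y\to0^+$ it is asymptotic to a nonzero multiple of an integral power of $y$, whereas by \eqref{exact} a nonzero form of weight $\frac12$ is asymptotic to a nonzero multiple of $y^{-1/2}e^{\kappa/y}$ for some real $\kappa$.
\end{proof}

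\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{change} we have to decide when $\ZZ\ne\ZZ_0$.

{\bf Case $k\in\Z$.} If $n\notin\ZZ_0$, there are $\sigma$ and a prime $p\notin S$ with $B_\sigma(p,n)\ne0$. Then $A_{\sigma/p^2}(n)\ne0$ by Lemma \ref{sums}(1). Thus $\ZZ=\ZZ_0$.

{\bf Case $k\notin\Z$.} Let $(r,\chi)$ be an obstruction. Choose $n\in\Zh$ with
$$n\equiv r\pmod M,\qquad\leg{-n}p=\chi(p)\quad\text{for all }p\notin S.$$
Then $n\notin\ZZ_0$. Suppose that $\sigma\in\delta\,\Q^{\times2}$ and $T_t(\sigma,n)\ne0$. By Lemma \ref{sums}(2) we have $\chi(p)=\leg\delta p$ for all $p\mid t$. Thus $t\in G_\delta(\chi)$, and so $B_\sigma(t,n)=0$. This shows that $n\in\ZZ$.

Conversely let $n\in\ZZ\setminus\ZZ_0$, and let $r$ be its class modulo $M$. For each $u\in(\Z/M)^\times$ choose $\chi(u)\in\{\pm1\}$ such that infinitely many primes $p\equiv u\pmod M$ satisfy $\leg{-n}p\in\{0,\chi(u)\}$. Each element of the finite group $G_\delta(\chi)$ is a possibly empty product of generators. It is therefore the class of a squarefree $t$ with $\leg{-\delta n}p\ne-1$ for all $p\mid t$. For such $t$ and all $\sigma\in\delta\,\Q^{\times2}$, Lemma \ref{sums}(2) gives $T_t(\sigma,n)\ne0$. As $n\in\ZZ$, we get $B_\sigma(t,n)=0$. Thus $(r,\chi)$ is an obstruction.
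\end{proof}

\begin{Remark}\label{oneclass}
Assume that $\MM$ lies in a single square class $\delta\,\Q^{\times2}$. Then $P_{\delta'}(r)$ is empty for $\delta'\ne\delta$, and $G_\delta(\chi)=\{1\}$ for $\chi=-\leg\delta\cdot$. So $f$ has an obstruction if and only if some $P_\delta(r)$ is nonempty and does not contain $1$.
\end{Remark}

\subsection{Forms with an obstruction}
\begin{proof}[Proof of Theorem \ref{main}(3)]
Let
$$\theta(\tau):=\sum_{m\in\Z}q^{m^2}=\eta(\tau)\Big(\frac{\eta(2\tau)}{\eta(\tau)}\Big)^3\Big(\frac{\eta(4\tau)}{\eta(2\tau)}\Big)^{-2}.$$
Weber's function $\eta(2\tau)/\eta(\tau)$ has level $48$, so $\theta/\eta$ is invariant under $\Gamma(96)$. We consider the forms $f=g_0\theta^{2k}$, with $g_0$ a modular function for $\Gamma_1(52)$, which have no pole except at the cusp $\frac15$. At this cusp $\theta$ does not vanish, and the expansion of $f$ is a Laurent series in $e(w/52)$.

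By the Riemann--Roch theorem the principal parts of these forms have finite codimension in the space of all principal parts. Thus one of these forms has a nonzero principal part which is a linear combination of the $e(-4^jw/52)$, $j\ge0$. It has the following properties.
\begin{enumerate}
\item[(a)] $\emptyset\ne\MM\subset\{4^j/52\mid j\ge0\}$.
\item[(b)] $f$ has poles only at points $h/c$ with $c\equiv\pm5\pmod{52}$.
\end{enumerate}
Let $f^*(\tau):=\overline{f(-\bar\tau)}$. At least one of the real forms $f+f^*$ and $i(f-f^*)$ again satisfies (a) and (b), so we can assume that $f$ is real. In Notation \ref{notation} we can take $S=\{2,3,13\}$.

No product of primes in $S$ is congruent to $\pm5$ modulo $52$. It would have to be a power of $3$, and these are congruent to $1$, $3$ or $9$ modulo $13$. Thus $B_\sigma(1,\cdot)=A_\sigma=0$ for all $\sigma$, and no $P_\delta(r)$ contains $1$. As $f$ has a pole, some $P_\delta(r)$ is nonempty. By (a), Remark \ref{oneclass} and Theorem \ref{main}(2), the set $\ZZ$ is not open.
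\end{proof}

\subsection{Densities}
\begin{proof}[Proof of Theorem \ref{density}]
(1) We first show that $\ZZ\setminus\ZZ_0$ has Haar measure zero. It is empty for $k\in\Z$. Let $k\notin\Z$, $n\in\ZZ$ and $u\in P_\delta(n)$. By Lemma \ref{sums}(2) we have $\leg{-\delta n}p=-1$ for all primes $p\equiv u\pmod M$. For each of the finitely many pairs $(\delta,u)$ these are infinitely many independent conditions of probability less than $\frac12$. This proves the assertion.

As $\Zh\setminus\ZZ$ is open, it therefore contains a finite union $C$ of residue classes such that $C\cup\ZZ_0$ has measure greater than $1-\epsilon$. On $C$ the signs are eventually periodic by Corollary \ref{local}. The form $f_{\ZZ_0}$ is holomorphic at all cusps, so on $\ZZ_0$ the coefficients vanish outside a set of density zero. This gives the periodic sequence. It follows that the upper and lower densities of each sign differ by at most $2\epsilon$, for every $\epsilon>0$.

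(2) Apply Proposition \ref{change} to a residue class modulo the period of the sequence.
\end{proof}

\section{The theta quotient $F$}

\subsection{The polar sums of $F$}
Put
$$\Phi(\tau):=\frac{\vartheta(\frac18;\tau)}{\vartheta(\frac38;\tau)},\qquad\varphi(\tau):=\sum_{m\in\Z}(-1)^mq^{m^2}=\frac{\eta(\tau)^2}{\eta(2\tau)}=\prod_{m\ge1}\frac{1-q^m}{1+q^m}.$$
We have $\sin\frac{3\pi}8/\sin\frac\pi8=1+\sqrt2$. So \eqref{theta} and \eqref{defF} give $F=(1+\sqrt2)\Phi/\varphi$. By \S\ref{forms} this is a real form of weight $-\frac12$.

\begin{Proposition}\label{polarF}
The polar sums of $F$ vanish unless $\rho=1/(8c^2)$ with $c\equiv\pm3\pmod8$. For such $c$ we have
$$A_{1/(8c^2)}(n)=\frac{(1+\sqrt2)\,c}{\sqrt2}\sum_{\substack{x\bmod c\\2x^2+n\equiv0}}e\Big(\frac xc\Big).$$
\end{Proposition}
\begin{proof}
By \eqref{thetatrans}, up to a factor independent of $z$ the function $\vartheta(z;\gamma w)$ equals
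\begin{equation}\label{atcusp}
\sum_{m\in\Z}(-1)^m\,e\big((m+\tfrac12)zd+\tfrac12cdz^2\big)\,e\big(\tfrac12(m+\tfrac12+cz)^2w\big).
\end{equation}
For $z\in\{\frac18,\frac38\}$ this has order $\frac12(\{cz\}-\frac12)^2$ in $e(w)$, where $\{\cdot\}$ is the fractional part. If $cz\in\Z$ there are two leading terms, and they do not cancel because $d$ is then odd. Thus $\Phi(\gamma w)$ has order $0$ for $c$ even, $\frac1{16}$ for $c\equiv\pm1\pmod 8$, and $-\frac1{16}$ for $c\equiv\pm3\pmod 8$. The eta quotient $\varphi$ has order $0$ for $c$ even and $\frac1{16}$ for $c$ odd. So $F$ has a pole at $h/c$ only if $c\equiv\pm3\pmod8$.

Assume this, and let $w=-\frac dc+\frac i{c^2y}$. We can choose $d$ divisible by $128$, so that the first exponential in \eqref{atcusp} is $1$. The leading term has $m=-1-\lfloor cz\rfloor$, and $\lfloor3c/8\rfloor-\lfloor c/8\rfloor$ is odd. The orders of the other terms are larger by at least $\frac18$. As $d/16\equiv\overline{16h}\pmod c$, we get
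\begin{equation}\label{Phi}
\Phi\Big(\frac hc+iy\Big)=-e\Big(\frac{\overline{16h}}c\Big)e^{\pi/(8c^2y)}\Big(1+O\big(e^{-\pi/(4c^2y)}\big)\Big).
\end{equation}
Poisson summation gives
$$\varphi\Big(\frac hc+iy\Big)=\frac1{2c\sqrt{2y}}\sum_{l\in\Z}e^{-\pi l^2/(8c^2y)}\sum_{m\bmod2c}(-1)^me\Big(\frac{hm^2}c+\frac{lm}{2c}\Big).$$
The inner sum is $0$ for $l$ even. For $l$ odd, completing the square shows that it equals $2\varepsilon_c\sqrt c\leg hce(-\overline{16h}\,l^2/c)$. Therefore
\begin{equation}\label{phi}
\varphi\Big(\frac hc+iy\Big)=\varepsilon_c\leg hc\sqrt{\frac2{cy}}\;e\Big(-\frac{\overline{16h}}c\Big)e^{-\pi/(8c^2y)}\Big(1+O\big(e^{-\pi/(c^2y)}\big)\Big).
\end{equation}
By \eqref{Phi} and \eqref{phi} there is exactly one polar term at $h/c$, namely
$$\lambda_{1/(8c^2)}\Big(\frac hc\Big)=-(1+\sqrt2)\sqrt{\frac c2}\;\varepsilon_c^{-1}\leg hce\Big(\frac{\overline{8h}}c\Big).$$
Summing over $h$ we obtain
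$$A_{1/(8c^2)}(n)=-(1+\sqrt2)\sqrt{\frac c2}\;\varepsilon_c^{-1}\,T_c\big(\tfrac18,n\big).$$
Since $\leg2c=-1$, the claim follows from \eqref{salie}.
\end{proof}

\subsection{The signs of $F$}
\begin{proof}[Proof of Theorem \ref{example}]
(1) Every $c\equiv\pm3\pmod8$ has a prime factor $\equiv\pm3\pmod8$. So for the integers $n$ under consideration the sum in Proposition \ref{polarF} is empty for all $c<p$. For $c=p$ it is $1$ or $2\cos(2\pi x/p)$, and thus it is nonzero. These integers make up a finite union $U$ of residue classes.We apply Proposition \ref{circle} to $F_U$, with $\rho=1/(8p^2)$. In this case $I_\rho(n)=e^{\pi\sqrt{2n}/p}/(4pn)$, and the formula follows.

(2) Choose a prime $p\equiv\pm3\pmod8$ with $p>Q$. Let $Q'$ be the product of $Q$ and all the primes $\ell<p$ with $\ell\equiv\pm3\pmod 8$. Choose $r$ with $\leg{-2r}\ell=-1$ for all these $\ell$, and let $n\equiv r\pmod{Q'}$ be large. As $p\nmid Q'$, we can still prescribe $n$ modulo $p$.

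If $p\mid n$, then (1) gives $a_F(n)>0$. If $n\equiv-2\big(\frac{p-1}2\big)^2\pmod p$, then the sum in (1) equals $-2\cos(\pi/p)$, and $a_F(n)<0$. Thus both signs occur infinitely often on the class of $r$ modulo $Q$.
\end{proof}

\end{document}
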